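\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\arm}{\mathrm{arm}}
\newcommand{\leg}{\mathrm{leg}}

\title{Smallest eigenvalue distributions of $\beta$-Jacobi ensembles\\ by one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dumitriu's formula for the density of the smallest eigenvalue of a $\beta$-Jacobi ensemble, for all parameters, and of her exact and limiting laws for the classes $a=2/\beta-2$ and $\beta(a+1)/2\in\mathbb{N}_+$. The multivariate integral, transformation and summation formulae behind earlier proofs are replaced by one integration by parts, valid both on $(0,1)$ and on $(-\infty,0)$. The limits hold pointwise for the densities and in total variation.
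\end{abstract}

\section{Introduction}

Our starting point is a question about how much machinery a known result needs.

\medskip
\noindent\textbf{Motivating Problem.} In order to understand the smallest singular value of a corner of a Haar matrix, Dumitriu \cite{Dum} expressed the smallest eigenvalue density of every $\beta$-Jacobi ensemble through a multivariate ${}_2F_1$. For two classes of parameters she then found simpler formulae and their limits.
\begin{itemize}
\item[1.] Can the general formula be obtained directly from basic properties of Jack polynomials?
\item[2.] Can the two classes be treated without the transformation theory of the multivariate ${}_2F_1$?
\end{itemize}

We answer both questions affirmatively. The ensembles are the following.

\begin{definition}
Let $\beta>0$, $a,b>-1$, $m\ge1$, and put
\[
\theta=\beta/2,\qquad p=\theta(a+1),\qquad q=\theta(b+1),\qquad N=b+m .
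\]
The $\beta$-Jacobi ensemble is the law on $(0,1)^m$ with density
\[
\frac1{S_m(p,q)}\prod_{i=1}^m\lambda_i^{p-1}(1-\lambda_i)^{q-1}\prod_{i<j}|\lambda_i-\lambda_j|^{\beta},
\]
where the normalization is Selberg's integral
\begin{equation}\label{selberg}
S_m(p,q)=\prod_{j=0}^{m-1}\frac{\Gamma(p+j\theta)\,\Gamma(q+j\theta)\,\Gamma(1+(j+1)\theta)}{\Gamma(p+q+(m-1+j)\theta)\,\Gamma(1+\theta)} .
\end{equation}
\end{definition}

\subsection{Extremal eigenvalues and Selberg averages: previous work}

Distribution functions of the extremal eigenvalues were found by Borodin and Forrester \cite{BoF} for integer $p$, and by Dumitriu and Koev \cite{DK} in general. Holcomb and Moreno Flores \cite{HM} describe the hard-edge limit by a random operator.

The proofs in \cite{Dum} import four multivariate results from \cite[Ch.~13]{For}: an Euler integral, Kaneko's integral for products of characteristic polynomials, a transformation $X\mapsto1-X$, and a Gauss summation. For integer $p$, Winn \cite{Winn} needs only Kaneko's integral \cite{Kan} and Yan's Pfaff transformation \cite{Yan}. Jeong \cite{Jeong} also starts from Kaneko's integral. The Euler integral rests in turn on the formula of Kadell \cite{Kad} and Kaneko \cite{Kan} for the Selberg average of a Jack polynomial. Warnaar's short proof \cite{War} of that formula uses the Okounkov--Olshanski and Dixon--Anderson integrals.

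We assume none of these results. Lemma \ref{moments} proves the Kadell--Kaneko formula from a recursion whose coefficients never have to be computed. The same lemma on the negative half-line gives the formula for integer $p$ already in powers of $\lambda$, so no transformation or summation formula is needed. For $a=2/\beta-2$ we write the density in terms of three gamma variables, and both limits follow from the law of large numbers.

\begin{remark}
The formulae of Section \ref{smed} are Dumitriu's, as are the first substitution in Section \ref{general} and the one-row reduction in Section \ref{case1}. The identities proved in Section \ref{hyp} are also known; our contribution is the route.

Integration by parts in Selberg integrals goes back to Aomoto \cite{Aom}. The commutators \eqref{comm} are standard \cite{Mac,BaF}, and Assiotis \cite{Assi} uses the action of the Jacobi operator on Jack polynomials. The proof of Lemma \ref{binomial} is the raising-operator argument used, for example, in \cite{BKS}. The closest relative of our proof of Lemma \ref{moments} is in Chen and Zhang \cite{CZ}. They derive a one-box recursion for more general Selberg averages, and solve it using explicit Pieri coefficients and a residue computation. In our setting the sum rule that solves the recursion comes from setting all variables equal to $1$. Such sum rules are familiar for generalized binomial coefficients, but we have not seen this proof of the lemma elsewhere.
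\end{remark}

Section \ref{hyp} contains the definitions and the two lemmas. Section \ref{smed} derives the general density and then treats the two classes. Section \ref{examples} gives some explicit examples.

\section{Hypergeometric functions and Selberg averages}\label{hyp}

We identify a partition $\kappa$ with its diagram. The box $\square=(i,j)$ in row $i$ and column $j$ has \emph{content} $c(\square)=j-1-\theta(i-1)$. Its arm and leg count the boxes to its right and below it. We write $\mu\nearrow\kappa$ if $\kappa$ is $\mu$ with one box added, and $c_{\kappa/\mu}$ for the content of that box. Set
\[
(s)^\beta_\kappa=\prod_{\square\in\kappa}\bigl(s+c(\square)\bigr),\qquad
h^\beta_\kappa=\prod_{\square\in\kappa}(\arm+1+\theta\,\leg)(\arm+\theta+\theta\,\leg).
\]
The superscript $\beta$ is dropped when possible. For a real index, $(s)_p=\Gamma(s+p)/\Gamma(s)$.

In $n$ variables, let $I_n=(1,\dots,1)$, $e_1=\sum x_i$, $\partial=\sum\partial_i$, and
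\[
D=\frac12\sum_i x_i^2\partial_i^2+\theta\sum_{i\ne j}\frac{x_i^2}{x_i-x_j}\,\partial_i .
\]
The Jack polynomials $C_\kappa=C_\kappa^\beta$, for $\kappa$ with at most $n$ rows, form a basis of the symmetric polynomials. We use the following standard properties.
\begin{itemize}
\item[(J1)] $C_\kappa$ is homogeneous of degree $|\kappa|$, has degree at most $\kappa_1$ in each variable, and satisfies $DC_\kappa=\sum_{\square\in\kappa}\bigl(c(\square)+\theta(n-1)\bigr)\,C_\kappa$.
\item[(J2)] $\sum_{|\kappa|=r}C_\kappa=e_1^r$, and $C_\kappa(I_n)=|\kappa|!\,(\theta n)_\kappa/h_\kappa$.
\item[(J3)] $e_1C_\mu$ is a linear combination of the $C_\kappa$ with $\mu\nearrow\kappa$, and $\partial C_\kappa$ is a linear combination of the $C_\mu$ with $\mu\nearrow\kappa$.
\end{itemize}
These are algebraic facts. See \cite{Sta} or \cite[Ch.~12]{For}, and \cite{Las,OO} for the second half of (J3). The values of the coefficients in (J3) will play no role. Direct differentiation gives
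\begin{equation}\label{comm}
[D,e_1]=\sum_i x_i^2\partial_i+\theta(n-1)e_1,\qquad
[\partial,D]=\sum_i x_i\partial_i^2+2\theta\sum_{i\ne j}\frac{x_i}{x_i-x_j}\,\partial_i .
\end{equation}

\begin{definition}
The multivariate Gauss series is
\[
{}_2F_1^\beta(s,A;B;X)=\sum_{r\ge0}\frac1{r!}\sum_{|\kappa|=r}\frac{(s)_\kappa(A)_\kappa}{(B)_\kappa}\,C_\kappa(X),
\]
where terms with vanishing numerator are omitted. Deleting one or both upper parameters defines ${}_1F_1^\beta$ and ${}_0F_1^\beta$. A series in zero variables equals $1$.
\end{definition}

\begin{lemma}\label{binomial}
As a power series in $z$,
\[
\prod_{i=1}^n(1-zx_i)^{-s}=\sum_{r\ge0}\frac{z^r}{r!}\sum_{|\kappa|=r}(s)_\kappa C_\kappa(x).
\]
\end{lemma}

\begin{proof}
The product $F$ on the left satisfies $\partial F/\partial z=VF$, where $V=se_1+\sum x_i^2\partial_i$. Hence its coefficient of $z^r/r!$ is $V^r1$. Write $e_1C_\mu=\sum_{\kappa:\,\mu\nearrow\kappa}\pi_{\kappa\mu}C_\kappa$. By \eqref{comm} and (J1),
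\[
VC_\mu=\sum_{\kappa:\,\mu\nearrow\kappa}\pi_{\kappa\mu}\,(s+c_{\kappa/\mu})\,C_\kappa .
\]
Along every chain $\emptyset\nearrow\dots\nearrow\kappa$, the extra factors multiply to $(s)_\kappa$. So the coefficient of $C_\kappa$ in $V^r1$ is $(s)_\kappa$ times its coefficient in $e_1^r$, which is $1$.
\end{proof}

We now average this identity. Put
\[
w_{\rho,\sigma}(x)=\prod_{i=1}^n|x_i|^{\rho-1}(1-x_i)^{\sigma-1}\prod_{i<j}|x_i-x_j|^{2\theta},
\]
\[
A=\rho+\theta(n-1),\qquad B=\rho+\sigma+2\theta(n-1).
\]
The classical substitution $x_i=-t_i/(1-t_i)$ maps $(0,1)^n$ onto $(-\infty,0)^n$, and
\begin{equation}\label{mobius}
w_{\rho,\sigma}(x)\,dx=w_{\rho,1-B}(t)\,dt .
\end{equation}
Let $\langle\cdot\rangle$ denote the normalized average against $w=w_{\rho,\sigma}$ in either of two settings:
\begin{itemize}
\item[(I)] on $(0,1)^n$, with $\rho,\sigma>0$;
\item[(II)] on $(-\infty,0)^n$, with $\rho>0$ and $B+d<1$ for a given integer $d\ge0$.
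\end{itemize}
In setting (II), polynomials of degree at most $d$ in each variable are integrable, by \eqref{mobius}.

\begin{lemma}\label{moments}
Let $R_\kappa=C_\kappa/C_\kappa(I_n)$. Then $\langle R_\kappa\rangle=(A)_\kappa/(B)_\kappa$, for every $\kappa$ in setting {\rm(I)} and for $\kappa_1\le d$ in setting {\rm(II)}.
\end{lemma}

\begin{proof}
Consider the Jacobi operator $Lf=w^{-1}\sum_i\partial_i\bigl(x_i(1-x_i)\,w\,\partial_if\bigr)$. Expanding and using \eqref{comm},
\begin{align}
L&=\sum_i\Bigl(x_i(1-x_i)\partial_i^2+\bigl(\rho-(\rho+\sigma)x_i\bigr)\partial_i+2\theta\sum_{j\ne i}\frac{x_i(1-x_i)}{x_i-x_j}\,\partial_i\Bigr)\label{L}\\
&=[\partial,D]+\rho\,\partial-2D-(\rho+\sigma)\sum_i x_i\partial_i .\notag
\end{align}
Write $\partial R_\kappa=\sum_{\mu\nearrow\kappa}\gamma_\mu R_\mu$. Then (J1) gives
\begin{equation}\label{rec}
LR_\kappa=\sum_{\mu\nearrow\kappa}\gamma_\mu(A+c_{\kappa/\mu})R_\mu-\ell_\kappa R_\kappa,\qquad
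\ell_\kappa=\sum_i\kappa_i\bigl(B+\kappa_i-1-2\theta(i-1)\bigr).
\end{equation}
For $\kappa\ne\emptyset$ we have $\ell_\kappa>0$ in setting (I) and $\ell_\kappa<0$ in setting (II). We use \eqref{rec} twice.

\emph{First, evaluate it at $I_n$.} For a symmetric polynomial $f$, the terms $(i,j)$ and $(j,i)$ of the double sum in \eqref{L} add up to
\[
(1-x_i-x_j)\,\partial_if+x_j(1-x_j)\,\frac{\partial_if-\partial_jf}{x_i-x_j}.
\]
The quotient is a polynomial, so the value at $I_n$ is $-\partial_if(I_n)=-\partial f(I_n)/n$. Therefore
\[
Lf(I_n)=-\bigl(\sigma+\theta(n-1)\bigr)\,\partial f(I_n)=(A-B)\,\partial f(I_n).
\]
Since $\partial R_\kappa(I_n)=\sum\gamma_\mu$, equation \eqref{rec} at $I_n$ says that
\begin{equation}\label{sumrule}
\ell_\kappa=\sum_{\mu\nearrow\kappa}\gamma_\mu(B+c_{\kappa/\mu}).
\end{equation}

\emph{Second, average it.} As $wLR_\kappa$ is a divergence, $\langle LR_\kappa\rangle=0$. By induction on $|\kappa|$ and \eqref{sumrule},
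\[
\ell_\kappa\langle R_\kappa\rangle
=\sum_{\mu\nearrow\kappa}\gamma_\mu(A+c_{\kappa/\mu})\frac{(A)_\mu}{(B)_\mu}
=\frac{(A)_\kappa}{(B)_\kappa}\sum_{\mu\nearrow\kappa}\gamma_\mu(B+c_{\kappa/\mu})
=\ell_\kappa\frac{(A)_\kappa}{(B)_\kappa},
\]
which is the assertion.

It remains to justify that the divergence integrates to zero. The function $g_i=x_i(1-x_i)\,w\,\partial_iR_\kappa$ is locally absolutely continuous in $x_i$. It vanishes at both ends of the interval, being $O(|x_i|^\rho)$ at $0$, and $O((1-x_i)^\sigma)$ at $1$ or $O(|x_i|^{B+d-1})$ at $-\infty$. By Fubini's theorem, it suffices to check that $\partial_ig_i$ is integrable. In setting (I), \eqref{L} bounds it by a constant times
\begin{equation}\label{major}
w_{\rho,\sigma}(x)\Bigl(1+\sum_{j\ne i}\frac{x_i(1-x_i)}{|x_i-x_j|}\Bigr).
\end{equation}
This is integrable: integrate in $x_i$ first and use $2\theta-1>-1$. In setting (II) the bound is a constant times $w\prod_l(1-x_l)^d\,\bigl(1+\sum_{j\ne i}|x_i|/|x_i-x_j|\bigr)$. Since
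\[
\frac{|x_i|}{|x_i-x_j|}=\frac{t_i(1-t_j)}{|t_i-t_j|}\le1+\frac{t_i(1-t_i)}{|t_i-t_j|},
\]
the substitution \eqref{mobius} reduces this to \eqref{major}, with $\sigma$ replaced by $1-B-d>0$.
\end{proof}

For $|z|<1$, the series of Lemma \ref{binomial} converges uniformly on $[0,1]^n$. For $s=-d$ it is a finite sum over $\kappa_1\le d$. Averaging term by term gives the following.

\begin{proposition}\label{euler}
In setting {\rm(I)} with $|z|<1$, and in setting {\rm(II)} with $s=-d$,
\[
\Bigl\langle\,\prod_{i=1}^n(1-zx_i)^{-s}\Bigr\rangle={}_2F_1^\beta(s,A;B;zI_n).
\]
\end{proposition}

By (J2), the right-hand side is the explicit sum
\begin{equation}\label{series}
{}_2F_1^\beta(s,A;B;zI_n)=\sum_\kappa\frac{(s)_\kappa\,(A)_\kappa\,(\theta n)_\kappa}{(B)_\kappa\,h_\kappa}\,z^{|\kappa|}.
\end{equation}

\section{Smallest eigenvalue distributions}\label{smed}

\subsection{The general case}\label{general}

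From now on $n=m-1$. Any of the $m$ eigenvalues may be the smallest. Call it $\lambda$, and write the others as $1-(1-\lambda)t_i$ with $t\in(0,1)^n$. The powers of $1-\lambda$ add up to $m(q+\theta n)-1=\theta mN-1$, so the density of the smallest eigenvalue is
\begin{equation}\label{start}
f_{\min}(\lambda)=\frac{m\,\lambda^{p-1}(1-\lambda)^{\theta mN-1}}{S_m(p,q)}\int_{(0,1)^n}\prod_{i=1}^n\bigl(1-(1-\lambda)t_i\bigr)^{p-1}\,w_{q,1+\beta}(t)\,dt .
\end{equation}
This is setting (I), with $A=\theta(N-1)$ and $B=\theta(N+m-1)+1$. Proposition \ref{euler} gives the main formula, \cite[Theorem 3.2]{Dum}. (There the series is labeled by the Jack parameter $2/\beta$.)

\begin{theorem}\label{main}
For all $\beta>0$, $a,b>-1$, $m\ge1$ and $0<\lambda<1$,
\begin{align*}
f_{\min}(\lambda)={}&\frac{m\,S_{m-1}(q,1+\beta)}{S_m(p,q)}\;\lambda^{\frac\beta2(a+1)-1}(1-\lambda)^{\frac\beta2m(b+m)-1}\\
&\times{}_2F_1^\beta\Bigl(1-\tfrac\beta2(a+1),\ \tfrac\beta2(b+m-1);\ \tfrac\beta2(b+2m-1)+1;\ (1-\lambda)I_{m-1}\Bigr).
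\end{align*}
\end{theorem}

The reflection $\lambda_i\mapsto1-\lambda_i$ handles the other edge.

\begin{corollary}
The density of the largest eigenvalue is obtained from Theorem \ref{main} by exchanging $a$ with $b$ (hence $p$ with $q$) and $\lambda$ with $1-\lambda$.
\end{corollary}

\subsection{Asymptotics: the common factor}

Let $H(\lambda)$ be the integral in \eqref{start} divided by its limit at $\lambda=0$, which is $S_n(q,p+\beta)$. By \eqref{selberg}, the ratio $mS_n(q,p+\beta)/S_m(p,q)$ telescopes, and we get
\begin{equation}\label{fH}
f_{\min}(\lambda)=\frac{(\theta m)_p\,(\theta N)_p}{\Gamma(p)\,(\theta)_p}\;\lambda^{p-1}(1-\lambda)^{\theta mN-1}H(\lambda),\qquad H(0+)=1.
\end{equation}
We fix $\beta$ and $a$, and consider two regimes.
\begin{itemize}
\item[] \textbf{Regime 1:} $m$ is fixed and $b\to\infty$.
\item[] \textbf{Regime 2:} $m\to\infty$, while $b>-1$ varies in any way.
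\end{itemize}
In both, $N\to\infty$. Put $T=\theta mN$.

\begin{lemma}\label{limit}
Suppose that $H(y/T)\to H_\infty(y)$ for each $y>0$, and that $H(y/T)\le e^{M\sqrt y}$ for $0<y<T$, with $M$ fixed. Then the density of $T\lambda_{\min}$ converges, pointwise and in $L^1(0,\infty)$, to
\[
\frac{Z}{\Gamma(p)\,(\theta)_p}\;y^{p-1}e^{-y}H_\infty(y),
\]
where $Z=(\theta m)_p/m^p$ in Regime 1 and $Z=\theta^p$ in Regime 2.
\end{lemma}

\begin{proof}
Put $\lambda=y/T$ in \eqref{fH} and use $(x)_p\sim x^p$ as $x\to\infty$. For $T\ge2$, the densities are dominated by a constant times $y^{p-1}e^{-y/2+M\sqrt y}$.
\end{proof}

Convergence of densities below is meant in both of these senses, so the laws converge in total variation. If $m=1$, then $H=1$ and the Regime 1 limits below hold with their hypergeometric factors equal to $1$. We therefore assume $m\ge2$, so that $N>1$.

\subsection{Case 1: $a=\frac2\beta-2$}\label{case1}

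Here $p=1-\theta$, and $a>-1$ means $\beta<2$. The first parameter of the series in Theorem \ref{main} is $\theta$. The box $(2,1)$ has content $-\theta$, so only one-row partitions contribute to \eqref{series}. For these, $h_{(r)}=r!\,(\theta)_r$. Thus $H(\lambda)$ is proportional to $F(1-\lambda)$, where
\[
F(z)={}_2F_1\bigl(\theta(m-1),\ \theta(N-1);\ \theta(N+m-1)+1;\ z\bigr)
\]
is the classical Gauss function. By Euler's one-dimensional integral \cite[15.3.1]{AS},
\[
F(1-\lambda)=\mathrm{const}\cdot\int_0^1t^{\theta(N-1)-1}(1-t)^{\theta}\Bigl(1+\frac{\lambda t}{1-t}\Bigr)^{-\theta(m-1)}dt .
\]
Let $G_\alpha$ denote a gamma variable with shape $\alpha$ and scale $1$, all such variables in one formula being independent. If $t$ has the $\mathrm{Beta}(\alpha,\alpha')$ law, then $t/(1-t)$ is distributed as $G_\alpha/G_{\alpha'}$. Also, $(1+u)^{-\alpha}=\E e^{-uG_\alpha}$. Since $H(0+)=1$, we have proved the following.

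\begin{theorem}\label{exact1}
For $a=2/\beta-2$, the density $f_{\min}$ is given by \eqref{fH} with
\[
H(\lambda)=\frac{F(1-\lambda)}{F(1)}=\E\exp\Bigl(-\lambda\,\frac{G_{\theta(m-1)}\,G_{\theta(N-1)}}{G_{1+\theta}}\Bigr).
\]
\end{theorem}

\begin{remark}
The form printed in \cite[Theorem 3.6]{Dum} is the same function, rewritten by Gauss's connection formula \cite[15.3.6]{AS}:
\begin{align*}
H(\lambda)={}&{}_2F_1\bigl(\theta(m-1),\theta(N-1);-\theta;\lambda\bigr)\\
&-\frac{\Gamma(-\theta)\,\Gamma(\theta m+1)\,\Gamma(\theta N+1)}{\Gamma(2+\theta)\,\Gamma(\theta(m-1))\,\Gamma(\theta(N-1))}\,\lambda^{1+\theta}\,{}_2F_1(\theta m+1,\theta N+1;2+\theta;\lambda).
\end{align*}
The limits do not require it.
\end{remark}

We have $H\le1$, and $G_\alpha/\alpha\to1$ in probability as $\alpha\to\infty$. So Lemma \ref{limit} applies, and bounded convergence identifies $H_\infty$.

\medskip
\noindent\textbf{Regime 1.} Recall that $U(\alpha,\gamma,z)=\Gamma(\alpha)^{-1}\int_0^\infty e^{-zu}u^{\alpha-1}(1+u)^{\gamma-\alpha-1}du$. The ratio $G_\alpha/G_{\alpha'}$ has density $\frac{\Gamma(\alpha+\alpha')}{\Gamma(\alpha)\Gamma(\alpha')}u^{\alpha-1}(1+u)^{-\alpha-\alpha'}$, so
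\[
H_\infty(y)=\E\exp\Bigl(-\frac ym\,\frac{G_{\theta(m-1)}}{G_{1+\theta}}\Bigr)=\frac{\Gamma(\theta m+1)}{\Gamma(1+\theta)}\,U\Bigl(\theta(m-1),-\theta,\frac ym\Bigr).
\]
Using $(\theta)_p=1/\Gamma(\theta)$ and rescaling by $m$, we obtain \cite[Theorem 3.7]{Dum}. (The constants there are written using $1/\Gamma(1-\theta)=\Gamma(\theta)\sin(\pi\theta)/\pi$.)

\begin{theorem}
For $a=2/\beta-2$, in Regime 1, the density of $\theta(b+m)\lambda_{\min}$ converges to
\[
\frac{m\,\Gamma(\theta(m-1)+1)}{\Gamma(1-\theta)}\;y^{-\theta}e^{-my}\,U\bigl(\theta(m-1),-\theta,y\bigr).
\]
\end{theorem}

\noindent\textbf{Regime 2.} The Bessel integral $\int_0^\infty u^{\nu-1}e^{-u-z/u}du=2z^{\nu/2}K_\nu(2\sqrt z)$ gives
\[
H_\infty(y)=\E\exp\Bigl(-\frac{\theta y}{G_{1+\theta}}\Bigr)=\frac{2(\theta y)^{(1+\theta)/2}}{\Gamma(1+\theta)}\,K_{1+\theta}\bigl(2\sqrt{\theta y}\bigr),
\]
and we obtain \cite[Theorem 3.8]{Dum}.

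\begin{theorem}\label{lim1}
For $a=2/\beta-2$, in Regime 2, the density of $\theta m(b+m)\lambda_{\min}$ converges to
\[
\frac{2}{\Gamma(1-\theta)}\,(\theta y)^{(1-\theta)/2}\,e^{-y}\,K_{1+\theta}\bigl(2\sqrt{\theta y}\bigr).
\]
\end{theorem}

\subsection{Case 2: $\frac\beta2(a+1)=k\in\mathbb{N}_+$}\label{case2}

Put $d=k-1$. With $x_i=-t_i/(1-t_i)$ we have $1-(1-\lambda)t_i=(1-t_i)(1-\lambda x_i)$. The factors $(1-t_i)^d$ turn the weight in \eqref{start} into $w_{q,k+\beta}(t)$. By \eqref{mobius}, $H(\lambda)$ is then the average of $\prod(1-\lambda x_i)^d$ on $(-\infty,0)^n$, with $\rho=q$ and $B=-d-2\theta$. This is setting (II), so Proposition \ref{euler} and \eqref{series} give
\[
H(\lambda)=\sum_\kappa\frac{(-d)_\kappa\,(\theta(N-1))_\kappa\,(\theta(m-1))_\kappa}{(-d-2\theta)_\kappa\,h_\kappa}\,\lambda^{|\kappa|},
\]
summed over diagrams with at most $m-1$ rows and $d$ columns. If $\kappa'$ is the transpose of $\kappa$, then, box by box,
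\[
(s)^\beta_\kappa=(-\theta)^{|\kappa|}\,(-s/\theta)^{4/\beta}_{\kappa'},\qquad h^\beta_\kappa=\theta^{2|\kappa|}\,h^{4/\beta}_{\kappa'} .
\]
The signs and the powers of $\theta$ cancel. What remains is \eqref{series} for the parameter $4/\beta$, with $d/\theta$ in the role of $\theta n$. This proves \cite[Theorem 3.10]{Dum}.

\begin{theorem}\label{exact2}
For $p=k\in\mathbb{N}_+$, the density $f_{\min}$ is given by \eqref{fH} with
\[
H(\lambda)={}_2F_1^{4/\beta}\Bigl(1-m,\ 1-m-b;\ 2+\tfrac2\beta(k-1);\ \lambda I_{k-1}\Bigr).
\]
\end{theorem}

To pass to the limit we bound this series, assuming $d\ge1$ since otherwise $H=1$. Its boxes $(i,j)$ satisfy $i\le d$ and $j\le m-1$. Each contributes to the Pochhammer quotient the positive factor
\[
\frac{\bigl(m-j+\frac{i-1}\theta\bigr)\bigl(N-j+\frac{i-1}\theta\bigr)}{j+1+\frac{d-i+1}\theta}\le\frac{mN(1+d/\theta)^2}{j}.
\]
For a diagram $\kappa$ with $r$ boxes and at most $d$ rows, $\prod_{(i,j)\in\kappa}j=\prod_i\kappa_i!\ge r!/d^r$. By (J2), the positive numbers $C^{4/\beta}_\kappa(I_d)$ with $|\kappa|=r$ add up to $d^r$. Hence the term of degree $r$ in $H(y/T)$ is at most $(M_0y)^r/r!^2$, where $M_0=d^2(1+d/\theta)^2/\theta$. We may therefore take limits term by term. Moreover $H(y/T)\le e^{2\sqrt{M_0y}}$, so Lemma \ref{limit} applies.

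\medskip
\noindent\textbf{Regime 1.} Since $(1-N)^{4/\beta}_\kappa\sim(-N)^{|\kappa|}$, we get
\[
H_\infty(y)={}_1F_1^{4/\beta}\Bigl(1-m;\ 2+\frac d\theta;\ -\frac{y}{\theta m}I_d\Bigr).
\]
Rescaling by $\theta m$ gives \cite[Theorem 3.11]{Dum}.

\begin{theorem}
For $p=k\in\mathbb{N}_+$, in Regime 1, the density of $(b+m)\lambda_{\min}$ converges to
\[
\frac{\theta^k\,(\theta m)_k}{\Gamma(k)\,(\theta)_k}\;y^{k-1}e^{-\theta my}\;{}_1F_1^{4/\beta}\Bigl(1-m;\ 2+\tfrac2\beta(k-1);\ -yI_{k-1}\Bigr).
\]
\end{theorem}

\noindent\textbf{Regime 2.} Now $(1-m)^{4/\beta}_\kappa\sim(-m)^{|\kappa|}$ as well, so $H_\infty(y)={}_0F_1^{4/\beta}\bigl(2+\frac d\theta;\frac y\theta I_d\bigr)$. Rescaling by $\theta$ gives \cite[Theorem 3.12]{Dum}.

\begin{theorem}\label{lim2}
For $p=k\in\mathbb{N}_+$, in Regime 2, the density of $m(b+m)\lambda_{\min}$ converges to
\[
\frac{\theta^{2k}}{\Gamma(k)\,(\theta)_k}\;y^{k-1}e^{-\theta y}\;{}_0F_1^{4/\beta}\Bigl(2+\tfrac2\beta(k-1);\ yI_{k-1}\Bigr).
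\]
\end{theorem}

\section{Examples}\label{examples}

As a check on the constants, take $\beta=2$, $m=2$, $a=1$ and $b=0$. Theorem \ref{exact2} gives $f_{\min}(\lambda)=18\lambda(1-\lambda)^3(1+\lambda/3)$, whose integral is $\frac9{10}+\frac1{10}=1$.

The squared singular values of an $m\times m$ corner of a Haar orthogonal ($\beta=1$) or unitary ($\beta=2$) matrix of size $\nu\ge2m$ form the ensemble with $a=0$ and $b=\nu-2m$; see \cite{ES}. Let $m\to\infty$, with no further condition on $\nu$. By Theorems \ref{lim1} and \ref{lim2}, the density of $\frac\beta2m(\nu-m)\lambda_{\min}$ converges to
\[
\Bigl(1+\frac1{\sqrt{2y}}\Bigr)e^{-y-\sqrt{2y}}\quad(\beta=1),\qquad\qquad e^{-y}\quad(\beta=2).
\]
These are the limit laws for the corner problem that motivated \cite{Dum}.

\begin{thebibliography}{99}
\small
\bibitem{AS} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.
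\bibitem{Aom} K. Aomoto, Jacobi polynomials associated with Selberg integrals, \emph{SIAM J. Math. Anal.} 18 (1987).
\bibitem{Assi} T. Assiotis, Intertwinings for general $\beta$-Laguerre and $\beta$-Jacobi processes, arXiv:1609.03764.
\bibitem{BaF} T. H. Baker and P. J. Forrester, The Calogero--Sutherland model and generalized classical polynomials, \emph{Comm. Math. Phys.} 188 (1997).
\bibitem{BKS} A. Bawane, P. Karimi and P. Su{\l}kowski, Proving superintegrability in $\beta$-deformed eigenvalue models, arXiv:2206.14763.
\bibitem{BoF} A. Borodin and P. J. Forrester, Increasing subsequences and the hard-to-soft edge transition in matrix ensembles, \emph{J. Phys. A} 36 (2003).
\bibitem{CZ} L.-F. Chen and K. Zhang, Proof of the AGT conjecture at generic $\beta$, arXiv:2608.27447 (also in a version with B. Wang).
\bibitem{Dum} I. Dumitriu, Smallest eigenvalue distributions for two classes of $\beta$-Jacobi ensembles, arXiv:1009.4677.
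\bibitem{DK} I. Dumitriu and P. Koev, Distributions of the extreme eigenvalues of beta-Jacobi random matrices, \emph{SIAM J. Matrix Anal. Appl.} 30 (2008).
\bibitem{ES} A. Edelman and B. D. Sutton, The beta-Jacobi matrix model, the CS decomposition, and generalized singular value problems, \emph{Found. Comput. Math.} 8 (2008).
\bibitem{For} P. J. Forrester, \emph{Log-Gases and Random Matrices}, Princeton University Press, 2010.
\bibitem{HM} D. Holcomb and G. R. Moreno Flores, Edge scaling of the $\beta$-Jacobi ensemble, arXiv:1203.4170.
\bibitem{Jeong} S. Jeong, The smallest eigenvalue of $\beta$-Laguerre and $\beta$-Jacobi ensembles and multivariate orthogonal polynomials, arXiv:2510.04422.
\bibitem{Kad} K. W. J. Kadell, The Selberg--Jack symmetric functions, \emph{Adv. Math.} 130 (1997), 33--102.
\bibitem{Kan} J. Kaneko, Selberg integrals and hypergeometric functions associated with Jack polynomials, \emph{SIAM J. Math. Anal.} 24 (1993), 1086--1110.
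\bibitem{Las} M. Lassalle, Une formule du bin\^ome g\'en\'eralis\'ee pour les polyn\^omes de Jack, \emph{C. R. Acad. Sci. Paris S\'er. I} 310 (1990).
\bibitem{Mac} I. G. Macdonald, Hypergeometric functions I, arXiv:1309.4568.
\bibitem{OO} A. Okounkov and G. Olshanski, Shifted Jack polynomials, binomial formula, and applications, \emph{Math. Res. Lett.} 4 (1997).
\bibitem{Sta} R. P. Stanley, Some combinatorial properties of Jack symmetric functions, \emph{Adv. Math.} 77 (1989), 76--115.
\bibitem{War} S. O. Warnaar, On the generalised Selberg integral of Richards and Zheng, arXiv:0708.3107.
\bibitem{Winn} B. Winn, Extreme eigenvalues of random matrices from Jacobi ensembles, arXiv:2302.12082.
\bibitem{Yan} Z. Yan, A class of generalized hypergeometric functions in several variables, \emph{Canad. J. Math.} 44 (1992).
\end{thebibliography}

\end{document}
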